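\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\f}[1]{\mathit{#1}}

\title{From \textsf{K} to \textsf{S5}: Admissibility of Rules is Undecidable in Intuitionistic Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\small\noindent{\sc Abstract:}
We prove that admissibility of inference rules is undecidable in each of the fifteen logics of the intuitionistic modal cube. These include the six logics from \textsf{IK} to \textsf{IS4}, for which Martini, Masini and Zorzi gave normalizing natural deduction systems, and \textsf{IS5}, the one-variable fragment of intuitionistic predicate logic. For the first six there is a single formula, of modal depth one, whose admissible consequences form a $\Pi^0_1$-complete set. None of the fifteen logics has a recursively enumerable basis of admissible rules. Thus Rybakov's decidability theorems for intuitionistic logic and for \textsf{K4} and \textsf{S4} fail for their standard combinations.
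\end{quotation}

\section{Introduction}

Once a logic has a good deductive system, one wants to know which further rules the system is closed under. A rule is \emph{admissible} if adding it produces no new theorem. In classical propositional logic every such rule is derivable. In intuitionistic and modal logics this is false, and recognizing the admissible rules is a basic problem of their proof theory.

Martini, Masini and Zorzi~\cite{MMZ} give normalizing natural deduction systems for six intuitionistic modal logics, from \textsf{K} to \textsf{S4}, in which the modalities behave as quantifiers. Both ingredients of the strongest system are well understood: admissibility is decidable in intuitionistic logic and in classical \textsf{S4}. We show that it is undecidable in their combination, in the other five systems, and in the rest of the intuitionistic modal cube.

\subsubsection*{The results in a nutshell}
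We prove that:
\begin{itemize}
\item[--] admissibility is $\Pi^0_1$-hard in every logic obtained from \textsf{IK} by adding some of the axioms \textbf{D}, \textbf{T}, \textbf{B}, \textbf{4}, \textbf{5} (Theorem~\ref{thm:main});
\item[--] in \textsf{IK}, \textsf{ID}, \textsf{IT}, \textsf{IK4}, \textsf{ID4} and \textsf{IS4} it is $\Pi^0_1$-complete already for rules with one fixed premiss (Theorem~\ref{thm:six});
\item[--] no logic of the cube has a recursively enumerable basis of admissible rules (Corollary~\ref{cor:basis});
\item[--] in the six logics above, the fixed premiss has no finite complete set of unifiers (Corollary~\ref{cor:type}).
\end{itemize}

The main idea is the following. A modal formula speaks of one element of a model at a time. The premiss of a rule, however, must hold in \emph{all} models. In particular it holds after we adjoin to a given model a new element which sees only two or three chosen old ones. Evaluated there, the premiss speaks of pairs and triples, and this is enough to build a grid.

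\subsubsection*{A short history}
Rybakov proved that admissibility is decidable in intuitionistic propositional logic \textsf{IPC} and in \textsf{S4}~\cite{Ryb84}. The result extends to many transitive modal logics, among them \textsf{K4}, \textsf{D4} and \textsf{S5}~\cite{Ryb97,Jer15}. Ghilardi showed that in \textsf{IPC}, \textsf{K4} and \textsf{S4} every formula has a computable finite complete set of unifiers~\cite{Ghi99,Ghi00}. Explicit bases for these logics are given by Iemhoff~\cite{Iem01} and Je\v{r}\'abek~\cite{Jer05}. Van der Giessen~\cite{Gie23} carried this theory over to several intuitionistic modal logics without $\Diamond$ and with the axiom $A\to\Box A$.

On the negative side, Chagrov constructed a decidable modal logic with undecidable admissibility~\cite{Cha92}. Wolter and Zakharyaschev proved undecidability for \textsf{K} and \textsf{K4} with the universal modality~\cite{WZ08}. For the undecidability of unification in classical \textsf{K}, see Pawlowski's recent note~\cite{Paw26}.

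The logics studied here are those of Fischer Servi~\cite{FS84}, Plotkin and Stirling~\cite{PS86}, and Simpson~\cite{Sim94}. For the transitive ones even the decidability of theoremhood is recent~\cite{GKMS,Pia26,FD26}. Undecidability of admissibility in \textsf{IK} can be deduced from~\cite{Paw26} (see Section~\ref{sec:comparison}). We know of no published solution for the other fourteen logics.

\subsubsection*{Content of the paper}
Section~\ref{sec:prelim} states the two problems from which we reduce. Sections~\ref{sec:systems} and~\ref{sec:semantics} recall the logics, their natural deduction systems and their models. Section~\ref{sec:six} treats the six logics from \textsf{IK} to \textsf{IS4}. Section~\ref{sec:nine} treats the other nine, by a different reduction. Section~\ref{sec:consequences} draws the consequences, and Section~\ref{sec:discussion} compares the proofs with earlier ones.

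\subsubsection*{On classical systems}
Each intuitionistic system of~\cite{MMZ} differs from its classical version by one rule, \emph{reductio ad absurdum}. For provability the two are tied by the double negation translation. For admissibility they are far apart: in the cases \textsf{K4}, \textsf{D4} and \textsf{S4}, removing that rule turns a decidable problem into an undecidable one.

\section{Preliminary Notions}\label{sec:prelim}

A \emph{domino system} is a finite set $T$ of tiles with relations $H,V\subseteq T\times T$. A \emph{tiling} of $\mathbb N^2$, or of a square $\{0,\dots,m\}^2$, is a map $\tau$ from that set to $T$ such that, wherever these values are defined,
\[
(\tau(i,j),\tau(i+1,j))\in H\qquad\text{and}\qquad(\tau(i,j),\tau(i,j+1))\in V.
\]
A \emph{seed} is a word $\mathbf t=t_0\dots t_\ell$ over $T$. A tiling \emph{starts with} $\mathbf t$ if $\tau(i,0)=t_i$ for all $i\le\ell$.

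\begin{definition}[Good and bad seeds]
A seed $\mathbf t$ is \emph{good} if there are a tiling $\tau$ of $\mathbb N^2$ starting with $\mathbf t$ and a number $N$ such that $\tau(i,j)=\tau(\min(i,N),\min(j,N))$ for all $i,j$. It is \emph{bad} if, for some $m>\ell$, no tiling of $\{0,\dots,m\}^2$ starts with $\mathbf t$.
\end{definition}

The next lemma is the usual coding of computations by tilings.

\begin{lemma}\label{lem:domino}
There is a domino system with the following property. Every set of seeds that contains all good seeds and no bad seed is undecidable, and is $\Sigma^0_1$-complete if it is recursively enumerable.
\end{lemma}
\begin{proof}
Take a deterministic Turing machine whose sets of accepted and of rejected inputs are effectively inseparable. A set separating them is not recursive; if recursively enumerable, it is creative and hence $\Sigma^0_1$-complete~\cite{Rog67}. So it suffices to map inputs computably to seeds, sending accepted inputs to good seeds and rejected inputs to bad ones.

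We may assume that the tape cells are $0,1,2,\dots$, that cell $0$ holds $\#$ and is never scanned, that the blank $\sqcup$ is never written, and that a halting configuration is repeated forever. A configuration is then a sequence over a finite alphabet $\Delta$ of tape symbols and state--symbol pairs, in which $\sqcup$ is followed only by $\sqcup$. Some $f:\Delta^3\to\Delta$ gives the next content of a cell from its own and those of its neighbours, and we may take $f(a,\#,c)=\#$ for all $a,c$.

Let $T$ consist of the triples $(a,b,c)$ such that $b$ does not carry the rejecting state, and $b=\sqcup$ implies $c=\sqcup$. Put the pair $((a,b,c),(a',b',c'))$ in $H$ if $a'=b$ and $b'=c$, and in $V$ if $b'=f(a,b,c)$. Given an input, let $\tau(i,j)$ list the contents of cells $i-1,i,i+1$ at time $j$, where cell $-1$ holds $\#$. The seed is $\tau(0,0)\dots\tau(\ell,0)$, where $\ell$ is the first cell whose initial content is $\sqcup$.

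If the input is accepted, $\tau$ shows that the seed is good. In any tiling of $\{0,\dots,m\}^2$ starting with the seed, the middle letter at $(i,j)$ is the content of cell $i$ at time $j$ whenever $i+j\le m$, by induction on $j$. Hence, if the input is rejected, there is no such tiling for large $m$.
\end{proof}

For a modality-free formula $J$, let $\s{IPC}+J$ be the least superintuitionistic logic containing $J$. Thus $F\in\s{IPC}+J$ iff some finite conjunction of substitution instances of $J$ implies $F$ in \textsf{IPC}. The following is due to Shehtman~\cite{She78}; see~\cite[Chapter~16]{CZ97} for the reduction from Minsky machines.

\begin{theorem}[Shehtman]\label{thm:shehtman}
The set of pairs $(J,F)$ with $F\in\s{IPC}+J$ is $\Sigma^0_1$-complete.
\end{theorem}

\section{Modal Languages and Systems}\label{sec:systems}

Formulas are built from proposition symbols with $\bot,\land,\lor,\to,\Box,\Diamond$. We put $\neg A=A\to\bot$ and $\top=\neg\bot$. The connectives $\land,\lor$ bind more strongly than $\to$.

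\subsection{The intuitionistic modal cube}
The logic \textsf{IK} is generated by modus ponens and necessitation from the schemas of \textsf{IPC} and
\begin{gather*}
\Box(A\to B)\to(\Box A\to\Box B),\qquad \Box(A\to B)\to(\Diamond A\to\Diamond B),\qquad\neg\Diamond\bot,\\
\Diamond(A\lor B)\to\Diamond A\lor\Diamond B,\qquad(\Diamond A\to\Box B)\to\Box(A\to B).
\end{gather*}
The \emph{cube} consists of its extensions by any set of the following schemas.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{name}&\textbf{schema}&\textbf{condition on $R$}\\\hline
\textbf{D}&$\Diamond\top$&serial\\\hline
\textbf{T}&$(\Box A\to A)\land(A\to\Diamond A)$&reflexive\\\hline
\textbf{B}&$(\Diamond\Box A\to A)\land(A\to\Box\Diamond A)$&symmetric\\\hline
\textbf{4}&$(\Box A\to\Box\Box A)\land(\Diamond\Diamond A\to\Diamond A)$&transitive\\\hline
\textbf{5}&$(\Diamond\Box A\to\Box A)\land(\Diamond A\to\Box\Diamond A)$&Euclidean\\\hline
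\end{tabular}
\end{center}
There are fifteen such logics:
\begin{itemize}
\item[--] the \emph{basic} logics \textsf{IK}, \textsf{ID}, \textsf{IT}, \textsf{IK4}, \textsf{ID4}, \textsf{IS4};
\item[--] the \emph{symmetric} logics \textsf{IKB}, \textsf{IDB}, \textsf{ITB};
\item[--] the \emph{Euclidean} logics \textsf{IK5}, \textsf{ID5}, \textsf{IK45}, \textsf{ID45}, \textsf{IKB5}, \textsf{IS5}.
\end{itemize}
Here \textsf{IS4} has \textbf{T} and \textbf{4}. The logic \textsf{IS5} has all five schemas. It is also called \textsf{MIPC}, and is the one-variable fragment of intuitionistic predicate logic~\cite{Bul66}.

\begin{definition}[Admissible rules]
A substitution $\sigma$ is a \emph{unifier} of $A$ in a logic $L$ if $\sigma A\in L$. A rule $A/B$ is \emph{admissible} in $L$ if every unifier of $A$ is a unifier of $B$.
\end{definition}

There are no parameters: a substitution may replace every proposition symbol.

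\subsection{Natural deduction systems}
We recall the calculi of~\cite{MMZ}, one calculus $\mathcal N_L$ for each basic logic $L$. A \emph{position} $\alpha$ is a finite sequence of tokens $x,y,\dots$, and derivations consist of formulas $A^\alpha$. The propositional rules are the intuitionistic ones at a fixed position, except that $\lor E$ and \emph{ex falso} may conclude any formula at any position. The modal rules are
\[
\frac{\begin{array}{c}{[\mathbf E(\alpha x)]}\\ \vdots\\ A^{\alpha x}\end{array}}{\Box A^\alpha}\,(\Box I)
\qquad\qquad
\frac{\Box A^\alpha\quad\mathbf E(\alpha\beta)}{A^{\alpha\beta}}\,(\Box E)
\]
\[
\frac{A^{\alpha\beta}\quad\mathbf E(\alpha\beta)}{\Diamond A^\alpha}\,(\Diamond I)
\qquad\qquad
\frac{\Diamond A^\alpha\quad\begin{array}[b]{c}{[A^{\alpha x}]\ [\mathbf E(\alpha x)]}\\ \vdots\\ C^\gamma\end{array}}{C^\gamma}\,(\Diamond E)
\]
In $\Box I$ and $\Diamond E$, the position $\alpha x$ is not a prefix of $\gamma$, nor of the position of any assumption left open in the displayed subderivation. The existence assumptions $\mathbf E(\cdot)$ are present only for \textsf{IK} and \textsf{IK4}. The length of $\beta$ is $1$ for \textsf{IK} and \textsf{ID}, at most $1$ for \textsf{IT}, at least $1$ for \textsf{IK4} and \textsf{ID4}, and arbitrary for \textsf{IS4}.\footnote{We take the unrestricted \emph{ex falso} rule of~\cite{MMZ} as primitive. For \textsf{T} the table in~\cite{MMZ} lists only the empty $\beta$, but the derivation of axiom \textbf{K} given there also uses length one.}

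\section{Semantics}\label{sec:semantics}

\begin{definition}[Models]
A \emph{model} consists of a poset $(W,\le)$ of \emph{worlds} and, for each world $w$, a nonempty set $D_w$ of \emph{elements}, a relation $R_w$ on $D_w$, and sets $\nu_w(p)\subseteq D_w$. All of these increase with $w$. For $d\in D_w$ we put:
\begin{itemize}
\item[--] $w,d\Vdash p$ iff $d\in\nu_w(p)$; the clauses for $\bot,\land,\lor$ are the classical ones;
\item[--] $w,d\Vdash A\to B$ iff $v,d\Vdash A$ implies $v,d\Vdash B$ for all $v\ge w$;
\item[--] $w,d\Vdash\Diamond A$ iff $w,e\Vdash A$ for some $e$ with $dR_we$;
\item[--] $w,d\Vdash\Box A$ iff $v,e\Vdash A$ whenever $v\ge w$ and $dR_ve$.
\end{itemize}
It is an \emph{$L$-model} if every $R_w$ satisfies the conditions corresponding to the schemas of $L$.
\end{definition}

Forcing persists along $\le$. We use this, and the following theorem~\cite[Chapters~5 and~6]{Sim94}, throughout.

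\begin{theorem}[standard completeness]
For $L$ in the cube, $A\in L$ iff $A$ is forced everywhere in every $L$-model.
\end{theorem}

The next proposition shows that our results on the basic logics are also results on their calculi.

\begin{proposition}\label{prop:nd}
For a basic logic $L$, the calculus $\mathcal N_L$ derives $A^{\langle\rangle}$ without open assumptions iff $A\in L$.
\end{proposition}
\begin{proof}
Each axiom is derived by eliminating the connectives of its antecedent and introducing those of its consequent. For instance, $(\Diamond A\to\Box B)^{\langle\rangle}$, $A^x$ and $\mathbf E(x)$ give $\Diamond A^{\langle\rangle}$, then $\Box B^{\langle\rangle}$, then $B^x$; now apply ${\to}I$ and $\Box I$. For necessitation, prefix a token to all positions of a closed derivation and apply $\Box I$.

Conversely, take an $L$-model. An \emph{evaluation} at $w$ is a map $\rho$ from positions to $D_w$ with $\rho(\alpha)R_w\rho(\alpha x)$ for all $\alpha,x$. For \textsf{IK} and \textsf{IK4}, first add to all domains an isolated element $*$, allow also $\rho(\alpha x)=*$, and read $\mathbf E(\alpha)$ as $\rho(\alpha)\ne *$. Read $A^\alpha$ as $w,\rho(\alpha)\Vdash A$. By induction on derivations, an evaluation satisfying the open assumptions satisfies the conclusion. For $\Box E$ and $\Diamond I$, the constraint on $\beta$, with $\mathbf E(\alpha\beta)$ where present, gives $\rho(\alpha)R_w\rho(\alpha\beta)$. For $\Box I$ and $\Diamond E$, send $\alpha x$ to the successor of $\rho(\alpha)$ under consideration, and redefine $\rho$ on the proper extensions of $\alpha x$ using seriality or $*$. By the side condition this affects no other relevant formula. Finally, every element is $\rho(\langle\rangle)$ for some evaluation $\rho$.
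\end{proof}

\section{Basic logics}\label{sec:six}

Fix the domino system of Lemma~\ref{lem:domino}. We define a formula $\Phi$, and a formula $\Psi_{\mathbf t}$ for each seed, such that $\Phi/\Psi_{\mathbf t}$ is admissible for bad seeds and not admissible for good ones.

\subsection{The rules}
A \emph{sort} is a pair $s\in\{1,2\}\times\{0,1\}$, consisting of an axis and a parity. It is \emph{horizontal} if its axis is $1$, and \emph{vertical} otherwise. The sort $\bar s$ has the same axis as $s$ and the other parity. The \emph{local symbols} are
\[
\s{in}_s\ \ (s\text{ a sort}),\qquad\s{set},\quad\s{open},\quad\s{hit},\quad\s{next},\qquad\s{tile}_t\ \ (t\in T).
\]
A \emph{local formula} is a modality-free formula in these symbols. We use one further symbol $\s{probe}$.

The intended picture is this. A root element sees \emph{indices}, which stand for the column and row numbers of the grid. An index starts without a value, and acquires one when it becomes $\s{set}$. Certain worlds are \emph{probes}. A probe selects a value $a$ and opens all indices. An index of value $b$ then shows $\s{hit}$ if $b=a$, shows $\s{next}$ if $b$ is the successor of $a$, and shows the tile at $(a,b)$ if $a$ is a column and $b$ is a row.

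For sorts $s,s'$ and a local formula $C$, put
\begin{align*}
\f{Idx}&=\textstyle\bigvee_s\s{in}_s,\\
\f{Set}_s&=\Diamond(\s{in}_s\land\s{set}),\\
\f{Pr}&=\neg\neg\s{probe}\land\Box(\f{Idx}\to\s{open}),\\
[s,s',C]&=\f{Pr}\to\Diamond(\s{in}_s\land\neg\s{hit})\lor\Diamond(\s{in}_{s'}\land C).
\end{align*}
When only one index of each sort is visible, $[s,s',C]$ says that every probe hitting the index of sort $s$ shows $C$ on the index of sort $s'$.

\begin{definition}[The premiss]
$\Phi$ is the conjunction of the following formulas, for all sorts $s$, horizontal sorts $x$ and vertical sorts $y$:
\begin{gather}
\f{Set}_s\land\Diamond\s{in}_{\bar s}\land\bigl(\f{Set}_{\bar s}\land[s,\bar s,\s{next}]\to\f{Pr}\bigr)\to\f{Set}_{\bar s},\tag{P1}\\
\f{Set}_x\land\f{Set}_{\bar x}\land\f{Set}_y\to[x,\bar x,\neg\s{next}]\lor\bigvee_{(t,t')\in H}\bigl([x,y,\s{tile}_t]\land[\bar x,y,\s{tile}_{t'}]\bigr),\tag{P2}\\
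\f{Set}_x\land\f{Set}_y\land\f{Set}_{\bar y}\to[y,\bar y,\neg\s{next}]\lor\bigvee_{(t,t')\in V}\bigl([x,y,\s{tile}_t]\land[x,\bar y,\s{tile}_{t'}]\bigr).\tag{P3}
\end{gather}
\end{definition}

\begin{definition}[The conclusions]
Let $\mathbf t=t_0\dots t_\ell$, and let $z,z_0,\dots,z_\ell$ be new symbols. $\Psi_{\mathbf t}$ is $\Omega_{\mathbf t}\to\s{probe}$, where $\Omega_{\mathbf t}$ is the conjunction of:
\begin{enumerate}
\item[(C1)] $\neg\f{Idx}$;
\item[(C2)] $\Diamond(\f{Idx}\land\s{open})\to\s{probe}$ and $\s{probe}\to\Box(\f{Idx}\to\s{open}\land\s{set})$;
\item[(C3)] $\Box(\s{in}_s\to\s{set})\to\s{probe}$, for each sort $s$;
\item[(C4)] $\Box(\f{Idx}\land(\s{hit}\lor\neg\s{hit})\to\s{open})$;
\item[(C5)] $\Box\neg(\s{in}_s\land\s{in}_{s'})$ for $s\ne s'$, and $\Box\neg(\s{tile}_t\land\s{tile}_{t'})$ for $t\ne t'$;
\item[(C6)] $\Box(\f{Idx}\to(p\to\Box p)\land(\Diamond p\to p))$, for each local symbol $p$;
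\item[(C7)] $\Diamond(\s{in}_{(2,0)}\land\s{set}\land z)$, and $\Diamond(\s{in}_{(1,\,i\bmod2)}\land\s{set}\land z_i)$ for $i\le\ell$;
\item[(C8)] $\Diamond(z_i\land\s{hit})\to\Box(z\to\s{tile}_{t_i})$ for $i\le\ell$, and $\Diamond(z_i\land\s{hit})\to\Box(z_{i+1}\to\s{next})$ for $i<\ell$.
\end{enumerate}
\end{definition}

\subsection{Good seeds}
Let $\tau$ and $N$ witness that $\mathbf t$ is good. We may assume $N\ge\ell$. A \emph{value} is a pair $(k,i)\in\{1,2\}\times\{0,\dots,N+1\}$, and its sort is $(k,i\bmod 2)$. Put $(k,i)^+=(k,i+1)$ for $i\le N$, and $(k,N+1)^+=(k,N)$. If $a$ has sort $s$, then $a^+$ has sort $\bar s$. For $a=(1,i)$ and $b=(2,j)$, write $\tau(a,b)$ for $\tau(i,j)$. By the choice of $N$,
\begin{equation}\label{eq:finite}
(\tau(a,b),\tau(a^+,b))\in H\qquad\text{and}\qquad(\tau(a,b),\tau(a,b^+))\in V.
\end{equation}

For each value $a$ take new symbols $\s{val}_a$ (``has value $a$'') and $\s{by}_a$ (``was opened by a probe selecting $a$''). Let $\f{Val}=\bigvee_a\s{val}_a$ and $\f{By}=\bigvee_a\s{by}_a$. Let $\Theta_s$ be the conjunction of
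\begin{itemize}
\item[--] $\neg(\s{val}_a\land\s{val}_b)$ and $\neg(\s{by}_a\land\s{by}_b)$, for $a\ne b$;
\item[--] $\neg\s{val}_a$, for $a$ not of sort $s$;
\item[--] $(\s{val}_a\to\f{By})\to\f{Val}$, for $a$ of sort $s$.
\end{itemize}
Define a substitution $\theta$ by
\begin{align*}
\theta\,\s{in}_s&=\Theta_s,&
\theta\,\s{probe}&=\textstyle\bigvee_a\Box\bigl((\bigvee_s\Theta_s)\to\s{by}_a\bigr),\\
\theta\,\s{set}&=\f{Val},&
\theta\,\s{hit}&=\textstyle\bigvee_a(\s{by}_a\land\s{val}_a),\\
\theta\,\s{open}&=\f{By},&
\theta\,\s{next}&=\textstyle\bigvee_a(\s{by}_a\land\s{val}_{a^+}),\\
\theta z&=\s{val}_{(2,0)},&
\theta\,\s{tile}_t&=\textstyle\bigvee_{\tau(a,b)=t}(\s{by}_a\land\s{val}_b),
\end{align*}
and $\theta z_i=\s{val}_{(1,i)}$. In an arbitrary model, say that $e$ \emph{carries} $a$ at $w$ if $w,e\Vdash\Theta_s\land\s{val}_a$, where $s$ is the sort of $a$. Then $w,r\Vdash\theta\f{Set}_s$ iff some $R_w$-successor of $r$ carries a value of sort $s$.

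\begin{lemma}\label{lem:true}
Suppose that $r$ has $R_w$-successors $e,e'$ carrying values $a,b$ of sorts $s,s'$ at $w$. Then $w,r\Vdash\theta[s,s',C]$ in each of the following cases:
\begin{enumerate}
\item $C=\s{next}$ and $b=a^+$;
\item $C=\neg\s{next}$ and $b\ne a^+$;
\item $C=\s{tile}_t$ and $\tau(a,b)=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\ge w$ and $v,r\Vdash\theta\f{Pr}$. By the second conjunct of $\f{Pr}$, there are values $c,c'$ with $v,e\Vdash\s{by}_c$ and $v,e'\Vdash\s{by}_{c'}$. By the first, $u,r\Vdash\theta\,\s{probe}$ for some $u\ge v$, so at $u$ both $e$ and $e'$ force the same $\s{by}_{c''}$. These symbols are mutually exclusive at $e$ and at $e'$, so $c=c''=c'$.

If $c\ne a$, exclusiveness gives $v,e\Vdash\neg\theta\,\s{hit}$. If $c=a$, then $v,e'\Vdash\s{by}_a\land\s{val}_b$, and so $v,e'\Vdash\theta C$. This is immediate in cases 1 and 3, and follows from exclusiveness in case 2.
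\end{proof}

\begin{proposition}\label{prop:unifier}
$\theta\Phi\in\s{IK}$.
\end{proposition}
\begin{proof}
(P1) Suppose that $w,r$ forces the image of the antecedent. Then $r$ has a successor $e$ carrying a value $a$ of sort $s$, and a successor $e'$ forcing $\Theta_{\bar s}$. Let $v\ge w$ and $v,e'\Vdash\s{val}_{a^+}$. Then $v,r$ forces $\theta\f{Set}_{\bar s}$ and, by Lemma~\ref{lem:true}, $\theta[s,\bar s,\s{next}]$. Hence it forces $\theta\f{Pr}$, and $v,e'\Vdash\f{By}$. We have shown $w,e'\Vdash\s{val}_{a^+}\to\f{By}$. Now $\Theta_{\bar s}$ gives $w,e'\Vdash\f{Val}$, so $w,r\Vdash\theta\f{Set}_{\bar s}$.

(P2) Let successors of $r$ carry values $a,a',b$ of sorts $x,\bar x,y$. If $a'\ne a^+$, Lemma~\ref{lem:true} gives the first disjunct. If $a'=a^+$, it gives the disjunct for $(\tau(a,b),\tau(a^+,b))$, a pair which is in $H$ by~\eqref{eq:finite}.

(P3) Let the values be $a,b,b'$. If $b'\ne b^+$ we get the first disjunct, and otherwise the one for $(\tau(a,b),\tau(a,b^+))\in V$.
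\end{proof}

\begin{proposition}\label{prop:counter}
$\theta\Psi_{\mathbf t}\notin\s{IS4}$.
\end{proposition}
\begin{proof}
At all worlds the domain consists of a root $r$ and infinitely many \emph{leaves} of each sort. The root sees every element, and each leaf sees only itself. This relation is reflexive and transitive.

There are two kinds of worlds. A \emph{stage} is a finite partial map $f$ from leaves to values, preserving sorts. A \emph{probe} is a pair $(g,c)$, where $g$ is a total sort-preserving map from leaves to values and $c$ is a value. Stages are ordered by inclusion, $f\le(g,c)$ iff $f\subseteq g$, and probes are maximal. At a leaf $e$, the symbol $\s{val}_a$ holds iff the map of the world sends $e$ to $a$, and $\s{by}_c$ holds iff the world has the form $(g,c)$. No symbol holds at $r$.

A leaf of sort $s$ forces $\Theta_s$ at every world. Indeed, where it has no value, it can be given any value of sort $s$ at a later stage, and $\f{By}$ fails there. It never forces $\Theta_{s'}$ for $s'\ne s$, since it always has a value of sort $s$ at some later or equal world. The root never forces any $\Theta_s$, since it forces $\s{val}_a\to\f{By}$ but not $\f{Val}$. So $\theta\,\s{in}_s$ holds exactly at the leaves of sort $s$, and $r$ forces $\theta\,\s{probe}$ exactly at the probes.

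Let $f_0$ be a stage whose range contains $(2,0)$ and all $(1,i)$ with $i\le\ell$. We check $f_0,r\Vdash\theta\Omega_{\mathbf t}$. Conditions (C1), (C2), (C5) and (C7) are now clear. (C3) holds because at each stage some leaf of each sort has no value. For (C4), at a stage $f$ a leaf $e$ forces neither $\theta\,\s{hit}$ nor its negation, since it is hit at the probes $(g,g(e))$ with $g\supseteq f$. (C6) holds because a leaf sees only itself. For (C8), the antecedent holds only at probes $(g,(1,i))$. There the leaves of value $(2,0)$ force $\theta\,\s{tile}_{t_i}$, and those of value $(1,i+1)$ force $\theta\,\s{next}$.

As $f_0$ is not a probe, $f_0,r\nVdash\theta\Psi_{\mathbf t}$.
\end{proof}

\subsection{Bad seeds}
Let $L$ be a basic logic, and let $\sigma$ be an arbitrary substitution with
\[
\sigma\Phi\in L\qquad\text{and}\qquad\sigma\Psi_{\mathbf t}\notin L.
\]
We show that $\mathbf t$ is not bad. Write $\Vdash_\sigma A$ for $\Vdash\sigma A$. Fix an $L$-model $\mathcal M$ with $w_0,r\Vdash_\sigma\Omega_{\mathbf t}$ and $w_0,r\nVdash_\sigma\s{probe}$, and discard the worlds that are not above $w_0$.

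Call a world $v$ a \emph{probe} if $v,r\Vdash_\sigma\s{probe}$, and a \emph{stage} otherwise. An \emph{index} of sort $s$ at $v$ is an element $e$ with $rR_ve$ and $v,e\Vdash_\sigma\s{in}_s$. It remains an index at later worlds, and its sort is unique by (C5). We call it \emph{set}, \emph{open} or \emph{hit} at $v$ if it forces the $\sigma$-image of that symbol. By (C2), an index is open at $v$ iff $v$ is a probe.

For indices $e,e'$ at $v$ and a local formula $C$, write $C_v(e,e')$ if $u,e'\Vdash_\sigma C$ for every probe $u\ge v$ at which $e$ is hit. This relation persists as $v$ increases.

\begin{lemma}\label{lem:probe}
Let $e,e'$ be indices at a stage $v$. Then $e$ is hit at some probe $u\ge v$. Consequently $\s{next}_v(e,e')$ and $(\neg\s{next})_v(e,e')$ do not both hold, and $(\s{tile}_t)_v(e,e')$ holds for at most one $t$.
\end{lemma}
\begin{proof}
Since $e$ is not open at $v$, (C4) gives $v,e\nVdash_\sigma\neg\s{hit}$. So $e$ is hit at some $u\ge v$. By (C4) again, $e$ is open at $u$, so $u$ is a probe. For the rest, evaluate $e'$ at $u$ and use (C5).
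\end{proof}

We now adjoin a copy of $r$ whose view is restricted to a few indices. It regains the view of $r$ only at probes.

\begin{definition}[Pruning]
Let $w$ be a stage, and let $E$ be a nonempty set of indices at $w$ with pairwise distinct sorts. The model $\mathcal M[w,E]$ has the worlds
\[
\{(v,0):v\ge w\}\cup\{(v,1):v\ge w,\ v\text{ a probe}\},
\]
ordered componentwise. At $(v,i)$ it has the elements, relation and valuation of $v$, and one new element $r^*$ with the valuation of $r$. No old element sees $r^*$, and $r^*$ sees itself iff $rR_vr$. The old elements seen by $r^*$ are:
\begin{itemize}
\item[--] at $(v,1)$, all $d$ with $rR_vd$;
\item[--] at $(v,0)$, those $d$ with $rR_vd$ such that $d\in E$ or $eR_vd$ for some $e\in E$.
\end{itemize}
We write $e_s$ for the member of $E$ of sort $s$, if there is one.
\end{definition}

\begin{lemma}[pruning]\label{lem:prune}
$\mathcal M[w,E]$ is an $L$-model. Moreover, for all its worlds, all sorts $s,s'$ represented in $E$, and all local $C$:
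\begin{enumerate}
\item $(v,0),r^*\Vdash_\sigma\Diamond(\s{in}_s\land C)$ iff $v,e_s\Vdash_\sigma C$ in $\mathcal M$;
\item $(v,i),r^*\Vdash_\sigma\f{Pr}$ iff $v$ is a probe;
\item if $(v,0),r^*\Vdash_\sigma[s,s',C]$, then $C_v(e_s,e_{s'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Domains, relations and valuations increase along the order. Reflexivity is preserved by definition, and seriality because $r^*$ sees $E$. If $R_v$ is transitive, the set of old successors of $r^*$ is closed under $R_v$, so transitivity is preserved too.

We need three observations.
\begin{enumerate}
\item[(a)] An old element forces the same formulas at $(v,i)$ as it does at $v$ in $\mathcal M$. This follows by induction on formulas: old elements keep their successors, and if $v\le v'$ then $(v',i)$ is a world above $(v,i)$.
\item[(b)] At $(v,1)$, the element $r^*$ forces the same formulas as $r$ does at $v$. This follows by induction, using (a). All later worlds have the form $(v',1)$, and there $r^*$ sees the successors of $r$, and sees itself only if $r$ is among them.
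\item[(c)] Every world lies below a world $(u,1)$, by Lemma~\ref{lem:probe}. So by (b), (C1) and persistence, $r^*$ never forces $\sigma\f{Idx}$.
\end{enumerate}

(1) From right to left, use (a) and the fact that $r^*$ sees $e_s$. Conversely, let $d$ witness the diamond. By (c) it is old, so there is $e\in E$ with $d=e$ or $eR_vd$. By (C6), $d$ and $e$ agree on $\sigma p$ at all worlds above $v$, for each local symbol $p$. Hence they agree on the images of all local formulas. So $v,e\Vdash_\sigma\s{in}_s\land C$, and $e=e_s$.

(2) Let $v$ be a probe. By (b) and (c), $r^*$ forces $\neg\neg\sigma\,\s{probe}$. At any $(u,j)\ge(v,i)$, a successor of $r^*$ is either $r^*$ or an $R_u$-successor of $r$. It forces $\sigma(\f{Idx}\to\s{open})$, by (c) in the first case, and by (a) and (C2) in the second. If instead $v$ is a stage, the members of $E$ are not open, so the second conjunct of $\sigma\f{Pr}$ fails.

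(3) Let $u\ge v$ be a probe at which $e_s$ is hit. By (2), $(u,0),r^*$ forces the image of one of the disjuncts in $[s,s',C]$. By (1) it is not the first. So it is the second, and (1) gives $u,e_{s'}\Vdash_\sigma C$.
\end{proof}

Since $\sigma\Phi\in L$, this formula holds everywhere in every pruned model.

\begin{lemma}[successors]\label{lem:succ}
Let $e$ be a set index of sort $s$ at a stage $w'$. There are a stage $v\ge w'$ and a set index $e'$ of sort $\bar s$ at $v$ such that $\s{next}_v(e,e')$.
\end{lemma}
\begin{proof}
By (C3), at some $w\ge w'$ there is an index $e'$ of sort $\bar s$ which is not set. By (C2), $w$ is a stage. Consider $\mathcal M[w,\{e,e'\}]$. By Lemma~\ref{lem:prune}(1), $(w,0),r^*$ forces the images of $\f{Set}_s$ and $\Diamond\s{in}_{\bar s}$, but not that of $\f{Set}_{\bar s}$. So the image of the inner implication of (P1) fails there. That is, at some later world $r^*$ forces the images of $\f{Set}_{\bar s}$ and $[s,\bar s,\s{next}]$, but not that of $\f{Pr}$.

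By part (2) of the lemma, this world is $(v,0)$ for a stage $v$. By part (1), $e'$ is set at $v$. By part (3), $\s{next}_v(e,e')$.
\end{proof}

\begin{proposition}\label{prop:notbad}
The seed $\mathbf t$ is not bad.
\end{proposition}
\begin{proof}
Fix $m>\ell$. By (C7) and (C8), at $w_0$ there are set indices $f_0$ of sort $(2,0)$ and $e_i$ of sort $(1,i\bmod2)$, for $i\le\ell$, with
\[
(\s{tile}_{t_i})_{w_0}(e_i,f_0)\quad(i\le\ell),\qquad\s{next}_{w_0}(e_i,e_{i+1})\quad(i<\ell).
\]
Apply Lemma~\ref{lem:succ} finitely often. We reach a stage $v$ with set indices $e_0,\dots,e_m$ and $f_0,\dots,f_m$, of alternating parities, such that $\s{next}_v(e_i,e_{i+1})$ and $\s{next}_v(f_i,f_{i+1})$ for all $i<m$.

For $i<m$ and $j\le m$, evaluate the image of (P2) at $(v,0),r^*$ in $\mathcal M[v,\{e_i,e_{i+1},f_j\}]$, with $x,y$ the sorts of $e_i,f_j$. The antecedent holds by Lemma~\ref{lem:prune}(1). The first disjunct would give $(\neg\s{next})_v(e_i,e_{i+1})$, contrary to Lemma~\ref{lem:probe}. So by Lemma~\ref{lem:prune}(3) there is $(t,t')\in H$ with $(\s{tile}_t)_v(e_i,f_j)$ and $(\s{tile}_{t'})_v(e_{i+1},f_j)$.

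By Lemma~\ref{lem:probe}, for all $i,j\le m$ there is therefore exactly one $t$ with $(\s{tile}_t)_v(e_i,f_j)$. Call it $\tau(i,j)$. This map respects $H$ and starts with $\mathbf t$. The same argument with (P3) in $\mathcal M[v,\{e_i,f_j,f_{j+1}\}]$ shows that it respects $V$.
\end{proof}

\begin{theorem}[undecidability 1]\label{thm:six}
For every basic logic $L$, the set of formulas $B$ such that $\Phi/B$ is admissible in $L$ is $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
Let $S$ be the set of seeds $\mathbf t$ for which $\Phi/\Psi_{\mathbf t}$ is not admissible. Since $\s{IK}\subseteq L\subseteq\s{IS4}$, it contains all good seeds, by Propositions~\ref{prop:unifier} and~\ref{prop:counter}. It contains no bad seed, by Proposition~\ref{prop:notbad}. So $S$ is undecidable by Lemma~\ref{lem:domino}.

For the exact degree we use the decidability of $L$. See~\cite[Chapter~7]{Sim94} for \textsf{IK}, \textsf{ID} and \textsf{IT}, and~\cite{GKMS} for \textsf{IK4} and \textsf{IS4}. For \textsf{ID4}, note that $A\in\s{ID4}$ iff $\Diamond\top\land\Box\Diamond\top\to A$ is in \textsf{IK4}. By enumerating substitutions we see that non-admissibility is recursively enumerable. Hence so is $S$, which is then $\Sigma^0_1$-complete.
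\end{proof}

\section{Symmetric and Euclidean logics}\label{sec:nine}

Pruning destroys symmetry, because the old elements must not see the new root. We now use symmetry in another way. The successors of a point can look back at it, and so can agree on which instance of an axiom to test.

In the first three subsections, $L$ is one of \textsf{IKB}, \textsf{IDB}, \textsf{ITB}, \textsf{IS5}.

\subsection{The rules}
Let $J(x_1,\dots,x_k)$ and $F(p_1,\dots,p_m)$ be modality-free formulas in disjoint sets of symbols. Take new symbols $q,c,y,k_1,\dots,k_6$, and put
\begin{gather*}
G=q\lor\neg q,\qquad\f{Cen}=G\to c,\qquad\f{Leaf}=G\to\neg c,\\
{\sim}A=A\to G,\qquad\boxdot A=\Box\Box(\f{Cen}\to A).
\end{gather*}
For a modality-free $A$ in the symbols $x_j,p_j$, obtain $A^\circ$ by replacing $\bot$ with $G$, each $x_j$ with $x_j\lor G$, and each $p_j$ with $(G\to p_j)\lor G$. By induction, $G\to A^\circ$ is in \textsf{IPC}. Hence the translation of \emph{ex falso} is provable, and $A\in\s{IPC}$ implies $A^\circ\in\s{IPC}$.

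The premiss $\Phi_{J,F}$ is $\Gamma\to G\lor\Box(\f{Leaf}\to F^\circ)$, where $\Gamma$ is
\[
\f{Cen}\land(y\lor{\sim}y)\land\Box(\Diamond G\to G)\land\bigwedge_{j=1}^6\bigl(k_j\to\boxdot(k_j\lor G)\bigr)\land\Box(\f{Leaf}\to J^\circ).
\]
Let $P_0=\bigwedge_ip_i$, and $P_j=\neg p_j\land\bigwedge_{i\ne j}p_i$ for $1\le j\le m$. The conclusion $\Xi_m$ is $\neg M(q)\lor\neg M(\neg q)$, where
\[
M(Q)=Q\land\Box Q\land\Box\Box Q\land c\land\bigwedge_{j=0}^m\Diamond(\neg c\land P_j).
\]
We have $\Xi_m\notin\s{IS5}$. To see this, take one world below two maximal worlds, with a constant domain of $m+2$ elements and the universal relation. The valuations at the two maximal worlds can be chosen so that one fixed element forces $M(q)$ at the first and $M(\neg q)$ at the second.

\subsection{Provable formulas}
A \emph{colouring} is a finite list of formulas such that the conjunction of any two different members implies $G$ in \textsf{IK}. In this subsection a \emph{point} is a pair $(w,d)$ of a model. The next lemma is a modal form of the colour reduction of Cole and Vishkin~\cite{CV86}, which Naor and Stockmeyer applied to weak colourings~\cite{NS95}.

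\begin{lemma}[six colours]\label{lem:colour}
For every colouring $C_0,\dots,C_{n-1}$ there are formulas $K_1,\dots,K_6$ and a finite set $\mathcal U$ of formulas with the following property. Suppose that a point does not force $G$, forces $U\lor{\sim}U$ for all $U\in\mathcal U$, and forces $K_i\to\boxdot(K_i\lor G)$ for all $i$. If it forces $C_j$, then it forces $\boxdot(C_j\lor G)$.
\end{lemma}
\begin{proof}
By induction on $n$. For $n\le6$ take the colouring itself, padded with $\bot$. For $n>6$ let $h=\lceil\log_2n\rceil$, so that $2h<n$. Write $j[i]$ for the $i$-th binary digit of $j$. For $i<h$ and $b\in\{0,1\}$ put
\begin{gather*}
A_{i,b}=\bigvee_{j[i]=b}C_j,\qquad U_i=\bigvee_{b}\bigl(A_{i,b}\land\boxdot(A_{i,b}\lor G)\bigr),\\
C'_{i,b}=A_{i,b}\land U_0\land\dots\land U_{i-1}\land{\sim}U_i,
\end{gather*}
where the last conjunct is omitted for $i=h-1$. The $2h$ formulas $C'_{i,b}$ form a colouring. Apply the induction hypothesis to it, and add all $U_i$ to $\mathcal U$.

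Take a point as in the statement which forces $C_j$. Let $i$ be least such that it does not force $U_i$, and let $i=h-1$ if there is none. The point forces $C'_{i,j[i]}$. By the induction hypothesis it forces $\boxdot(C'_{i,j[i]}\lor G)$, hence $\boxdot(A_{i,j[i]}\lor G)$, hence $U_i$. So in fact it forces every $U_i$.

Since it does not force $G$, its only colour is $C_j$. Therefore it forces $\boxdot(A_{i,j[i]}\lor G)$ for every $i$. Finally, $\bigwedge_i(A_{i,j[i]}\lor G)$ implies $C_j\lor G$, because a point not forcing $G$ has at most one colour.
\end{proof}

\begin{proposition}\label{prop:provable}
If $F\in\s{IPC}+J$, then $\Phi_{J,F}/\Xi_m$ is not admissible in $L$.
\end{proposition}
\begin{proof}
Choose instances $J_i=J(F_{i1},\dots,F_{ik})$, for $i<n$, whose conjunction implies $F$ in \textsf{IPC}. We may assume that they contain only the symbols $p_1,\dots,p_m$. Put
\[
B_i=\Box(\f{Leaf}\to J_i^\circ),\qquad C_i=B_0\land\dots\land B_{i-1}\land{\sim}B_i.
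\]
The $C_i$ form a colouring. Take $K_1,\dots,K_6$ and $\mathcal U$ from Lemma~\ref{lem:colour}, and add all $B_i$ to $\mathcal U$. Let $\theta$ fix $q,c,p_1,\dots,p_m$, and put
\[
\theta k_j=K_j,\qquad\theta y=\bigwedge_{U\in\mathcal U}(U\lor{\sim}U),\qquad\theta x_j=\bigvee_{i<n}\bigl(\Diamond(\f{Cen}\land C_i)\land F_{ij}^\circ\bigr).
\]
Then $\theta\Xi_m=\Xi_m\notin L$. We show that $\theta\Phi_{J,F}\in\s{IKB}$.

In a symmetric model, let $w,d$ force $\theta\Gamma$ but not $G$. The formula ${\sim}{\sim}\theta y$ is an instance of a theorem of \textsf{IPC}. So $w,d\nVdash{\sim}\theta y$, and therefore $w,d\Vdash\theta y$. If $w,d$ forces all $B_i$, it forces $\Box(\f{Leaf}\to F^\circ)$, and we are done. Otherwise it forces some $C_i$, and by Lemma~\ref{lem:colour} it forces $\boxdot(C_i\lor G)$.

We claim that, whenever $v\ge w$ and $dR_ve$,
\[
v,e\Vdash\theta x_j\lor G\quad\text{iff}\quad v,e\Vdash F_{ij}^\circ.
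\]
From right to left, symmetry gives $v,e\Vdash\Diamond(\f{Cen}\land C_i)$. From left to right, $G$ and the $i$-th disjunct of $\theta x_j$ both imply $F_{ij}^\circ$. Any other disjunct gives a successor of $e$ forcing $\f{Cen}\land C_{i'}$ with $i'\ne i$. That successor also forces $C_i\lor G$, and hence $G$. So $e$ forces $\Diamond G$, and then $G$ by the third conjunct of $\Gamma$. This proves the claim.

By the claim, the last conjunct of $\theta\Gamma$ gives $w,d\Vdash B_i$. Together with $C_i$ this gives $G$, a contradiction.
\end{proof}

\subsection{Unprovable formulas}
Here it is convenient to use a second semantics. A \emph{symmetric birelational model} is a poset of points with a monotone valuation and a symmetric relation $R$ such that
\begin{equation}\label{eq:confl}
\text{if $zRz'$ and $z\le s$, then $sRs'$ for some $s'\ge z'$.}
\end{equation}
The propositional connectives are read intuitionistically. A point forces $\Diamond A$ iff some $R$-successor forces $A$. It forces $\Box A$ iff all $R$-successors of all points above it force $A$.

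The logic \textsf{IKB} is sound for these models. So are \textsf{IDB}, \textsf{ITB} and \textsf{IS5} when $R$ is, respectively, serial, reflexive, or an equivalence~\cite{PS86},~\cite[Chapter~3]{Sim94}. Every $L$-model yields such a model for $L$ with the same forcing: take the pairs $(w,d)$, with $(w,d)\le(v,d)$ for $w\le v$, and $(w,d)R(w,e)$ for $dR_we$.

\begin{proposition}\label{prop:unprovable}
If $F\notin\s{IPC}+J$, then $\Phi_{J,F}/\Xi_m$ is admissible in $L$.
\end{proposition}
\begin{proof}
Suppose $\sigma\Xi_m\notin L$. We construct a countermodel to $\sigma\Phi_{J,F}$.

\emph{The model.} Some birelational model for $L$ has points $u^+\Vdash_\sigma M(q)$ and $u^-\Vdash_\sigma M(\neg q)$. Choose $R$-successors $u^\pm_j\Vdash_\sigma\neg c\land P_j$ of $u^\pm$, for $0\le j\le m$. Call the points of this model \emph{old}. Let $\mathcal P$ be the canonical Kripke model of $\s{IPC}+J$. All modality-free instances of $J$ hold throughout $\mathcal P$, and $F$ fails somewhere in it.

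The \emph{new} points are those of $\mathcal P$, with their order, and one further point $o$. No symbol holds at a new point. Each new point has some old points as \emph{exits}:
\begin{itemize}
\item[--] the exits of $o$ are $u^+$ and $u^-$;
\item[--] the exits of $a\in\mathcal P$ are $u_0^\pm$, and $u_j^\pm$ for each $j\ge1$ such that $p_j$ fails at $a$ in $\mathcal P$.
\end{itemize}
Put a new point below an old point $s$ iff one of its exits is $\le s$. This gives a partial order, since the set of exits shrinks as we move up in $\mathcal P$. Add $oRa$ and $aRo$ for all $a\in\mathcal P$. For \textsf{ITB}, add also a loop at each new point. For \textsf{IS5}, relate all pairs of new points. Then $R$ has the properties required by $L$.

We check~\eqref{eq:confl} for new $z,z'$. If $s$ is new, take $s'=s$ when $z=z'$, and $s'=z'$ otherwise. If $s$ lies above an exit $u$ of $z$, it suffices to find an exit $u'$ of $z'$ with $uRu'$, and then to apply~\eqref{eq:confl} in the old model. For edges between $o$ and $\mathcal P$, use $u^\pm Ru_0^\pm$ and $u_j^\pm Ru^\pm$. For loops, use the reflexivity of the old relation. For \textsf{IS5}, all exits of the same sign are related, and $z'$ has exits of both signs. So we have a birelational model for $L$, and forcing at old points is unchanged.

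\emph{The fixed formulas.} Every new point has an exit forcing $\sigma q$ and one forcing $\neg\sigma q$. So no new point forces $\sigma G$, while all exits do. Inspecting the exits, we find that among the new points:
\begin{itemize}
\item[--] $\sigma\f{Cen}$ holds exactly at $o$;
\item[--] $\sigma\f{Leaf}$ holds exactly on $\mathcal P$;
\item[--] $\sigma(G\to p_j)$ holds at $a\in\mathcal P$ iff $p_j$ holds at $a$ in $\mathcal P$.
\end{itemize}
Call a point \emph{near} if it is reachable from $o$ by $\le$-steps and at most two $R$-steps. An old near point is reachable in the same way from $u^+$ or $u^-$, since a path leaving through an exit $u_j^\pm$ has already used an $R$-step. So, by the definition of $M$, all old near points force $\sigma G$.

\emph{Definability.} Call a subset of $\mathcal P$ \emph{definable} if it is the truth set of a modality-free formula in the original model $\mathcal P$. For any formula $A$, let $|A|$ be the set of points of $\mathcal P$ that force $A$ in the new model. We show by induction that $|A|$ is definable.

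For any $A$, the set $X(A)$ of those $a\in\mathcal P$ all of whose exits force $A$ is defined by $\bot$ or by a conjunction of symbols $p_j$. The cases of symbols, $\bot$, $\land$ and $\lor$ are clear. The set $|A\to B|$ is the intersection of $X(A\to B)$ with the intuitionistic implication from $|A|$ to $|B|$ computed in $\mathcal P$. The set of successors of $a\in\mathcal P$ is $\{o\}$, $\{o,a\}$ or $\{o\}\cup\mathcal P$, according to $L$. Hence $|\Diamond A|$ is one of $\varnothing$, $\mathcal P$, $|A|$, and $|\Box A|$ is the intersection of one of these with $X(\Box A)$.

Let $\xi_j$ define $|\sigma x_j|$. The formula $\sigma G$ fails on $\mathcal P$ and holds at all old points above $\mathcal P$. So an induction on modality-free $A$ shows that $|\sigma(A^\circ)|$ is the truth set in $\mathcal P$ of the formula obtained from $A$ by replacing each $x_j$ with $\xi_j$. Thus $\sigma(J^\circ)$ holds throughout $\mathcal P$, and $\sigma(F^\circ)$ fails somewhere in $\mathcal P$. In particular $o$ does not force the consequent of $\sigma\Phi_{J,F}$.

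\emph{The antecedent.} It remains to check the five conjuncts of $\sigma\Gamma$ at $o$.
\begin{enumerate}
\item $\sigma\f{Cen}$ was checked above.
\item All points strictly above $o$ force $\sigma G$. So $o$ forces $\sigma y$ or $\sigma({\sim}y)$.
\item No new point forces $\Diamond\sigma G$, and every old near point forces $\sigma G$.
\item Let $z\ge o$ force $\sigma k_j$. Let $z'$ be reached from $z$ by $\le$-steps and two $R$-steps, and suppose that it forces $\sigma\f{Cen}$. If $z'$ is old, it forces $\sigma G$. If it is new, then $z'=o=z$, so it forces $\sigma k_j$.
\item A near point forcing $\sigma\f{Leaf}$ is in $\mathcal P$ or is old. In both cases it forces $\sigma(J^\circ)$.
\end{enumerate}
Hence $o\nVdash\sigma\Phi_{J,F}$, and $\sigma\Phi_{J,F}\notin L$.
\end{proof}

\subsection{Euclidean logics}

\begin{lemma}\label{lem:euclid}
If $\s{IK5}\subseteq L\subseteq\s{IS5}$, then $\Box A\in L$ iff $A\in\s{IS5}$.
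\end{lemma}
\begin{proof}
From left to right, use \textbf{T}. Conversely, let $A\in\s{IS5}$, and let $dR_we$ in an \textsf{IK5}-model. For $v\ge w$ the relation $R_v$ is Euclidean, so the set of $R_v$-successors of $e$ contains $e$, is closed under $R_v$, and has any two of its members related. These sets are the domains of an \textsf{IS5}-model on the worlds above $w$, with unchanged forcing. So $w,e\Vdash A$. Hence $\Box A\in\s{IK5}$.
\end{proof}

\begin{theorem}[undecidability 2]\label{thm:nine}
Admissibility is $\Pi^0_1$-hard in $\s{IKB}$, $\s{IDB}$, $\s{ITB}$, and in every logic between $\s{IK5}$ and $\s{IS5}$, both included.
\end{theorem}
\begin{proof}
In the three symmetric logics and in \textsf{IS5}, the rule $\Phi_{J,F}/\Xi_m$ is admissible iff $F\notin\s{IPC}+J$, by Propositions~\ref{prop:provable} and~\ref{prop:unprovable}. Now apply Theorem~\ref{thm:shehtman}. For $L$ in the interval, Lemma~\ref{lem:euclid} shows that $A/B$ is admissible in \textsf{IS5} iff $\Box A/\Box B$ is admissible in $L$.
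\end{proof}

\section{Consequences of undecidability}\label{sec:consequences}

Non-admissibility is recursively enumerable in every decidable logic. So Theorems~\ref{thm:six} and~\ref{thm:nine} give:

\begin{theorem}[the cube]\label{thm:main}
In each of the fifteen logics of the intuitionistic modal cube, admissibility of rules is $\Pi^0_1$-hard, and hence undecidable. It is $\Pi^0_1$-complete whenever the logic is decidable.
\end{theorem}

A \emph{basis} for $L$ is a set $\mathcal B$ of admissible rules with the following property: for every admissible $A/B$, one can derive $B$ from $A$ using theorems of $L$, modus ponens, necessitation, and substitution instances of rules in $\mathcal B$.

\begin{corollary}\label{cor:basis}
No logic of the cube has a recursively enumerable basis.
\end{corollary}
\begin{proof}
Such a basis would make the set of admissible rules recursively enumerable, which a $\Pi^0_1$-hard set is not.
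\end{proof}

For the same reason, and by Proposition~\ref{prop:nd}, no effective proof system of any format generates exactly the rules admissible in one of the calculi $\mathcal N_L$.

A set of unifiers of $A$ is \emph{complete} if every unifier of $A$ agrees with $\eta\circ\sigma$ on the symbols of $A$, up to provable equivalence, for some $\sigma$ in the set and some substitution $\eta$.

\begin{corollary}\label{cor:type}
In no basic logic does $\Phi$ have a finite complete set of unifiers.
\end{corollary}
\begin{proof}
Suppose that $\sigma_1,\dots,\sigma_n$ is such a set for $L$. Given $B$, rename symbols so that the formulas $\sigma_ip$, for $p$ in $\Phi$, share no symbol with $B$, and let each $\sigma_i$ fix the symbols not in $\Phi$. Then $\Phi/B$ is admissible iff $\sigma_iB\in L$ for all $i$. Since $L$ is decidable, this contradicts Theorem~\ref{thm:six}.
\end{proof}

\section{Discussions and future work}\label{sec:discussion}

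In \textsf{IPC}, \textsf{K4} and \textsf{S4}, admissibility is decidable, has an explicit basis, and is governed by finite complete sets of unifiers. All three properties fail in \textsf{IK4} and \textsf{IS4}, although these logics are decidable and have normalizing natural deduction systems.

\subsection{Earlier undecidability proofs: a comparison}\label{sec:comparison}
A formula is unifiable in \textsf{K} iff its double negation translation is unifiable in \textsf{IK}, and $A$ is unifiable iff $A/\bot$ is not admissible. So undecidability for \textsf{IK}, without the fixed premiss, also follows from~\cite{Paw26}. No transfer from the classical counterpart can work for \textsf{IK4}, \textsf{ID4}, \textsf{IS4} or \textsf{IS5}, since there the classical problem is decidable. Our proofs do not use~\cite{Paw26}.

In Section~\ref{sec:six} a binary relation is coded by unary predicates at later worlds. This device goes back to Kripke~\cite{Kri62}. Kontchakov, Kurucz and Zakharyaschev used tilings to prove that intuitionistic predicate logic with two variables is undecidable~\cite{KKZ05}. In those settings the language can quantify over pairs. In ours it cannot, and the new step is to obtain that quantification from admissibility, by pruning.

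In Section~\ref{sec:nine}, the substitution which selects the first failing instance of an axiom is an idea of Wolter and Zakharyaschev~\cite{WZ08}. They use the universal modality, or nominals, to make the selection the same at all relevant points. Here that work is done by the conjunct $y\lor{\sim}y$ along the intuitionistic order, and by colour reduction along the modal relation. The point $o$ is a spy point in the sense of hybrid logic~\cite{BS95}.

\subsection{Future Work}
Our proof of Proposition~\ref{prop:unifier} uses $\Diamond$, and it uses the fact that an element remains present at all later worlds. It therefore does not cover the $\Diamond$-free fragments, or the weaker constructive modal logics.

Both reductions also need the conclusion of the rule, whose failure supplies the model that we then extend. They do not settle unifiability in \textsf{IK4}, or unifiability with parameters in \textsf{IS4}. Finally, the premiss in Section~\ref{sec:nine} varies with the instance, so the unification type of \textsf{IS5} is not determined here.

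\end{document}
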